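\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\E{\mathbf E}\def\P{\mathbf P}\def\ee{\varepsilon}
\def\F{\mathcal F}\def\G{\mathcal G}\def\M{\mathcal M}\def\R{\mathcal R}
\def\la{\langle}\def\ra{\rangle}
\allowdisplaybreaks

\begin{document}
\title{\bf Logarithmic correction for the value of a repeated game with a forecaster and an agent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: We consider the team game of Gossner, Hern\'andez and Neyman, in which a forecaster knows an i.i.d.\ sequence of states in advance and can inform her partner only through her own actions. Gossner et al.\ (2003, 2006) showed that the optimal $n$-stage payoff is $V_n=nv+o(n)$, where $v$ is given by an entropy constraint. We prove that $nv-V_n=O(\log n)$ whenever $v$ is less than the full-information payoff. Under a regularity condition, two explicit variances $a^2$ and $b^2$ govern the correction. If $a\le b$, then $V_n=nv-\frac{3}{2\theta}(1-\frac ab)^2\log n+O(1)$, where $1/\theta$ is the multiplier of the constraint. If $a>b$, the correction has order exactly $\log n$. The formula covers online matching pennies with any bias. For that game we also show that the number of wins which can be guaranteed against every sequence is $(0.8107\ldots)n-(0.587\ldots)\log n+O(1)$.

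\section{Introduction}
\subsection{Model}
Let $I,J,K$ be finite sets with $|J|\ge2$, let $\mu$ be a probability with full support on $I$, and let $g:I\times J\times K\to\mathbb R$. A \emph{forecaster} and an \emph{agent} agree on their strategies and then play as follows. We write $x^t=(x_1,\dots,x_t)$, and likewise for other sequences.

(1) Nature draws i.i.d.\ states $x_1,\dots,x_n$ with law $\mu$ and shows all of them to the forecaster.

(2) At stage $t$ the forecaster plays $j_t\in J$, a function of $x^n$. Simultaneously the agent plays $k_t\in K$, a function of $(x^{t-1},j^{t-1})$.

(3) The team receives $g(x_t,j_t,k_t)$, and the agent observes $x_t$ and $j_t$.

The \emph{value} $V_n$ is the maximum of $\E\sum_{t\le n}g(x_t,j_t,k_t)$. Shared randomness does not increase it, since the players may fix the best realization.

The basic example is \emph{online matching pennies}, where $I=J=K=\{0,1\}$ and $g=\mathbf 1_{\{i=j=k\}}$. For this game we also consider $V_n^*$, the largest number of wins that a pair of pure strategies guarantees against every $x^n$.

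\subsection{A review of the game}
Gossner, Hern\'andez and Neyman introduced online matching pennies in \cite{GHN03} and found the optimal asymptotic proportion of wins, $0.8107\ldots$ (see also \cite{Fi}). The case of a small $n$ circulates as a puzzle \cite{Kh}. In \cite{GHN06} they treated the general game and proved that
\begin{equation}\label{v}
\lim_{n\to\infty}\frac{V_n}n=v:=\max\big\{\E_Q\,g:\ Q_I=\mu,\ H_Q(i,j\mid k)\ge H(\mu)\big\}.
\end{equation}
Here $Q$ ranges over the laws on $I\times J\times K$, $Q_I$ is the first marginal, and $H$ denotes entropy. Logarithms are natural. Cuff and Zhao \cite{CZ} obtained the same limit when the agent does not see past states, and Larrousse, Lasaulce and Bloch \cite{LLB} allowed noisy observations.

These results are of first order and rest on block codes. To our knowledge the order of $nv-V_n$ has remained unknown, even for online matching pennies. Finer expansions exist when the informed player has a separate link and the whole message is delivered before play. For lossy source coding the correction is $\frac12\log n$ in rate units \cite{ZYW} (see \cite{Ta} for recent work), and for empirical coordination a second-order expansion is given in \cite{MCL}. In the present game the information has to arrive before it is used, at every stage. This constraint changes the correction.

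\subsection{A review of related branching random walks}
Suppose that the agent's action after each history is drawn independently at random. Given $x^n$, the payoffs of the words $j^t$ then form a branching random walk in the time-random environment $x^n$, and the forecaster selects its extremal particle.

In a homogeneous branching system the extremal particle has the correction $\frac32\log n$. This was proved by Bramson \cite{Br} for branching Brownian motion, and by Hu and Shi \cite{HS} and Addario-Berry and Reed \cite{AR} for walks. Mallein and Mi{\l}o\'s \cite{MM} showed that a random environment can only increase the coefficient. They measure positions from a curve computed from the environment, and Lv and Hong \cite{LH} use a barrier of this kind to estimate quenched survival probabilities. We use the same device, but none of their theorems. Our problem is an optimization over all strategies of the agent, and the optimal coefficient is often \emph{smaller} than $\frac32$.

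\subsection{Organization}
Section 2 contains the assumptions, the results and an outline of the proof. Sections 3--5 are preparations. The lower bounds on $nv-V_n$ are proved in Section 6, and the upper bounds in two steps in Sections 7 and 8. Section 9 treats online matching pennies.

\section{Main result}
\subsection{Assumptions}
\noindent{\bf(A1)} \emph{The agent's ignorance is costly: $v<\sum_i\mu(i)\max_{j,k}g(i,j,k)$.}
\medskip

Under (A1), Lemma \ref{dual} provides a maximizer $Q$ in \eqref{v}, a number $\theta>0$ and a function $\phi$ on $I$ with the following properties. Let $\pi$ be the $K$-marginal of $Q$, and put
$$\Delta(i,j,k):=\phi(i)-\theta g(i,j,k),\qquad W(i,j\mid k):=\mu(i)e^{-\Delta(i,j,k)}.$$
Write $\la\cdot\ra$ for the mean under $Q$, and $\la\cdot\ra_i$ for the conditional mean given the state $i$. Then
\begin{equation}\label{kkt}
Q(i,j,k)=\pi(k)W(i,j\mid k),\qquad \sum_{i,j}W(i,j\mid k)\le1\ \ (k\in K),\qquad \la\Delta\ra=0 .
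\end{equation}
In particular $\sum_i\mu(i)\phi(i)=\theta v$. We fix any such triple $(Q,\theta,\phi)$. Let $K_0$ be the support of $\pi$ and $W(i\mid k):=\sum_jW(i,j\mid k)$.
\medskip

\noindent{\bf(A2)} \emph{The inequality in \eqref{kkt} is strict for $k\notin K_0$, and the matrix $(W(i\mid k))_{i\in I,k\in K_0}$ is square and invertible.}
\medskip

Under (A2) there is a unique decomposition
\begin{equation}\label{ab}
\Delta=\alpha(i)+\beta(i,j,k),\qquad \sum_{i,j}W(i,j\mid k)\beta(i,j,k)=0\quad(k\in K_0).
\end{equation}
Both terms are centred under $Q$. We set $a:=\la\alpha^2\ra^{1/2}$ and $b:=\la\beta^2\ra^{1/2}$. Lemma \ref{alg} shows that $b>0$.

\subsection{Main results}
\begin{theorem}\label{main}
Assume {\rm(A1)} and put $L_n:=\theta(nv-V_n)$. There are constants $c,C>0$ such that the following statements hold for all $n\ge2$.

{\rm(1)} $0\le L_n\le C\log n$.

{\rm(2)} If {\rm(A2)} holds and $a\le b$, then
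$$\Big|L_n-\frac32\Big(1-\frac ab\Big)^2\log n\Big|\le C.$$

{\rm(3)} If {\rm(A2)} holds and $a>b$, then $L_n\ge c\log n-C$.
\end{theorem}

Thus, under (A2), the total loss is bounded if $a=b$ and has order $\log n$ otherwise.

\begin{theorem}\label{mp}
Consider online matching pennies with $\mu(1)=p\in(0,\frac12]$. Let $v\in(\frac12,1)$ solve $H(v)+(1-v)\log3=H(p)$, where $H$ is the binary entropy, and let $\theta=\log\frac{3v}{1-v}$.

{\rm(1)} We have $V_n=nv-\frac3{2\theta}(1-\frac ab)^2\log n+O(1)$, where
$$a=\sqrt{p(1-p)}\,\log\frac{1-p}p\ <\ b=\theta\sqrt{v(1-v)}.$$

{\rm(2)} With the constants $v=0.8107\ldots$ and $\theta=2.553\ldots$ of the case $p=\frac12$,
$$V_n^*=nv-\frac3{2\theta}\log n+O(1).$$
\end{theorem}

\subsection{Prospect}
We do not determine the coefficient of $\log n$ when $a>b$. In that range it seems useful for the agent to learn the coarse shape of the future in advance, so we do not expect the formula in Theorem \ref{main} (2) to persist. Without (A2) we prove only Theorem \ref{main} (1). Another natural question is the corresponding expansion for discounted payoffs.

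\subsection{The outline of the proof}
The coefficient has the following heuristic explanation. The quantity $z_t=-\log\P(j^t\mid x^t)$ measures what the forecaster has already revealed about the future. It is nonnegative and vanishes at times $0$ and $n$. Its increments are close to $\alpha+\beta$, and adding a drift $w$ to them costs $w^2/2b^2$ per stage. The players can correlate the sums of $\beta$ with those of $-\alpha$ at no leading cost. This leaves a walk with standard deviation $b-a$. Forcing that walk to make a positive excursion of length $n$ requires $\sum w^2\approx3(b-a)^2\log n$.

For the lower bound, we add to $z_t$ an excursion driven by $-\alpha$. This removes the states from the increments, and a barrier function then bounds the cost. Adding optimal drifts in this way is familiar from stochastic proofs of functional inequalities, see \cite{Le}.

For the upper bound, the agent keeps an integer in memory and the forecaster computes his successive memories backwards in time. This is a form of bits-back coding with asymmetric numeral systems \cite{Du,TBB}; backward encoding was used for source coding with feedforward in \cite{MW}. The new ingredient is a feedback rule that keeps the logarithm of the memory in a narrow corridor around an excursion computed from the states. Its cost telescopes by the identity \eqref{id} below.

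Theorem \ref{mp} (2) uses weight balancing, as in the analysis of liar games \cite{Sp,CE}.

\section{Preparation 1: The change of measure}
\begin{lemma}\label{dual}
Under {\rm(A1)} there is a triple satisfying \eqref{kkt}. For any such triple, $\Delta^\circ:=\Delta-\la\Delta\ra_i$ satisfies $\la(\Delta^\circ)^2\ra>0$.
\end{lemma}
\noindent{\bf Proof of Lemma \ref{dual}.} The constraint in \eqref{v} is concave. It holds strictly when $i,j,k$ are independent and $j$ is uniform. Hence there is a Lagrange multiplier, and it is nonzero by (A1). Call it $1/\theta$. A maximizer $Q$ satisfies $H_Q(i,j\mid k)=H(\mu)$ and maximizes
$$\theta\,\E_Qg+H_Q(i,j\mid k)-H(\mu)=\max_{\pi'}\E_Q\log\frac{\pi'(k)e^{\theta g}}{Q(j,k\mid i)}$$
subject to $Q_I=\mu$. The inner maximum is attained at $\pi'=\pi$.

Optimizing first over $Q$ shows that $Q(j,k\mid i)=\pi(k)e^{\theta g-\phi(i)}$, where $\phi(i)$ is the normalizing constant. It also shows that $\pi$ maximizes $\sum_i\mu(i)\log\sum_{j,k}\pi'(k)e^{\theta g}$. The Kuhn--Tucker conditions for this last problem are the inequalities in \eqref{kkt}. Moreover $\la\Delta\ra=H_Q(i,j\mid k)-H(\mu)=0$.

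If $\Delta^\circ=0$ on $I\times J\times K_0$, then $W(i,j\mid k)=\mu(i)/|J|$ on that set. This gives $\la\Delta\ra=\log|J|>0$, a contradiction. \qed
\medskip

Now assume (A2). Write $\alpha=a\xi$, where $\xi$ is a function on $I$ with $\la\xi\ra=0$ and $\la\xi^2\ra=1$. If $a=0$, take any such $\xi$; one exists because (A1) forces $|I|\ge2$.

By invertibility, for each function $h$ on $I\times J\times K_0$ there is a unique function $\M h$ of $k\in K_0$ such that
$$\la h+\M h\ra_i=0\qquad(i\in I).$$
The map $\M$ is linear, and $\la\M h\ra=-\la h\ra$.

\begin{lemma}\label{alg}
We have $b>0$ and $\la(\beta+b\xi)^2\ra>0$. There is a function $\chi$ on $I$ with $\la\chi\ra=0$ and
\begin{equation}\label{chi}
\sum_{i,j}W(i,j\mid k)\big(\beta^2/b^2-1-\chi(i)\big)=0\qquad(k\in K_0).
\end{equation}
For real $y_1,y_2$ and $\varphi=y_1\beta+y_2\xi$,
\begin{equation}\label{id}
\la\varphi^2+2\varphi\,\M\varphi\ra=y_1^2b^2-y_2^2 .
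\end{equation}
\end{lemma}
\noindent{\bf Proof of Lemma \ref{alg}.} If $b=0$ then $\Delta^\circ=0$, contrary to Lemma \ref{dual}. The conditional mean of $\beta+b\xi$ given $k$ is $b\sum_iW(i\mid k)\xi(i)$, which is nonzero for some $k$ by invertibility. Invertibility also gives $\chi$, and averaging \eqref{chi} over $\pi$ shows that $\chi$ is centred.

Finally, $\beta$ is orthogonal to functions of $k$, so $\la\varphi\M\varphi\ra=y_2\la\xi\M\varphi\ra=-y_2\la\xi\varphi\ra$. The left side of \eqref{id} therefore equals $\la(\varphi-y_2\xi)^2\ra-y_2^2$. \qed

\section{Preparation 2: Confinement and averaging}
Let $T$ be a large constant. For real $t\in[0,n]$ define
$$q_t:=n-t+T,\qquad \frac1{\tau_t}:=\frac1{t+T}+\frac1{q_t},\qquad \ee_t:=\tau_t^{-0.44},\qquad f_t:=\tau_t^{0.48}.$$
We often omit the subscript $t$, and a dot denotes a derivative in $t$. We have
$$\tau_t=\tau_{n-t}\ge \frac T2,\qquad \frac{\dot\tau}\tau=\frac1{t+T}-\frac1q,\qquad|\dot\tau|\le1,\qquad|\ddot\tau|\le\frac1\tau .$$
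For each $\nu>0$, the sum $\sum_{t}\tau_t^{-1-\nu}$ is bounded uniformly in $n$. So is $\sum_{t=1}^n1/q_t-\log n$.

In Sections 4--8, $O(\cdot)$ denotes a deterministic bound whose constant does not depend on $n$, $t$ or $T$. We fix $T$ so large that, in the finitely many comparisons below, a smaller power of $\tau$ is dominated by a larger one. Constants $c,C,C_m$ may depend on $T$, but not on $n$ or $t$. A bound on an $L^m$ norm $\|\cdot\|_m$ is meant for every $m\ge1$.

A sequence $(X_t)$ is \emph{negligible} if $\|X_t\|_m\le C_m\tau_t^{-m}$. Events are negligible if their indicators are. Suppose that $\|X_t\|_m\le C_m\tau_t^{\nu}$. Then $\{|X_t|>c\tau_t^{\nu'}\}$ is negligible for $\nu'>\nu$, and so is the product of $X_t$ with a negligible sequence.

A sequence $(N_t)$ is a \emph{noise} if $\|N_{s+1}+\dots+N_t\|_m\le C_m\sqrt{t-s}$ for all $s<t$. Bounded martingale differences, in either direction of time, are noises. So are negligible sequences, increments of sequences bounded in every $L^m$, and sums of noises.

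\begin{lemma}\label{conf}
Let $0<\nu<\nu'$ with $\nu<\frac12$. Suppose that $\|U_0\|_m+\|U_t-U_{t-1}\|_m\le C_m$ and that, for some noise $(N_t)$,
$$U_t-U_{t-1}\le N_t-c\tau_t^{-\nu}\quad\text{on }\{U_{t-1}\ge0\}.$$
Then $\|U_t^+\|_m\le C_m\tau_t^{\nu'}$. The same holds with time reversed.
\end{lemma}
\noindent{\bf Proof of Lemma \ref{conf}.} Put $U_{-1}=0$ and $X_l:=|U_{t-l}-U_{t-l-1}|+N_{t-l+1}+\dots+N_t$, so that $\|X_l\|_m\le C_m\sqrt{l+1}$. If $U_t>0$, consider the largest $l\le t$ such that $U_{t-l},\dots,U_t\ge0$. This gives
$$U_t^+\le\max_{0\le l\le t}\big(X_l-cl(\tau_t+l)^{-\nu}\big)^+.$$
Choose $\nu<\nu_1<\min(\nu',\frac12)$. The maximum over $l\le\tau_t^{2\nu_1}$ has $L^m$ norm at most $C_m\tau_t^{\nu_1+2\nu_1/m}$, which suffices for large $m$.

For larger $l$ we have $l(\tau_t+l)^{-\nu}\ge cl^{1-\nu/(2\nu_1)}$, and this exponent exceeds $\frac12$. By Markov's inequality for a high moment, the $l$-th term has $m$-th moment at most $C_ml^{-2}$. These bounds are summable. \qed
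\medskip

The next lemma requires no adaptedness.

\begin{lemma}\label{avg}
Let $\chi_0$ be a centred function on $I$ and $d\in\{1,2\}$. Let $(\Upsilon_t)$ be random variables with $\|\Upsilon_t\|_m\le C_m\ee_t^d$ and $\|\Upsilon_t-\Upsilon_{t-1}\|_m\le C_m\ee_t^{d+1}$. Then
$$\Upsilon_t\chi_0(x_t)=A_t-A_{t-1}+B_t,\qquad\|A_t\|_m\le C_m,\qquad\|B_t\|_m\le C_m\ee_t^{d+1/2}.$$
In particular, if $d=2$, then $\big|\sum_t\E[\Upsilon_t\chi_0(x_t)]\big|\le C$.
\end{lemma}
\noindent{\bf Proof of Lemma \ref{avg}.} Let $X_0=0$ and $X_t=(1-\ee_t)X_{t-1}+\chi_0(x_t)$. Since $|\ee_t^{-1}-\ee_{t-1}^{-1}|\le\frac12$, induction shows that the squared coefficients of the $\chi_0(x_s)$ in $X_t$ sum to at most $\ee_t^{-1}$. Hoeffding's inequality gives $\|X_t\|_m\le C_m\ee_t^{-1/2}$. Take $A_t=\Upsilon_tX_t$ and $B_t=(\Upsilon_{t-1}-\Upsilon_t+\ee_t\Upsilon_t)X_{t-1}$. For the last claim, note that $\ee^{5/2}=\tau^{-1.1}$. \qed

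\section{Preparation 3: A barrier function and an excursion}
The drift of a three-dimensional Bessel bridge is minus the derivative of $y^2/2q-\log y$. We need a version of this function with bounded derivatives. Let $\Psi(s)=\log(1+e^s)$ and
$$\psi:=\ee^{-1}\Psi(\ee y),\qquad r:=\sqrt{1+y^2q^{-1.12}},\qquad G:=q^{0.12}(r-1),\qquad F(t,y):=G-\log\psi.$$
Primes on $F$ and $G$ denote derivatives in $y$. For an integer $t\ge1$ put
$$\R_t(y):=F(t,y)-F(t-1,y)+\tfrac12F''(t,y)-\tfrac12F'(t,y)^2-\frac3{2q_t}.$$

\begin{lemma}\label{pot}
{\rm(1)} We have $\partial_y^lF=O(\ee^l)$ for $l=1,2,3$, and $\partial_t\partial_y^lF=O(\ee^l/\tau)$ for $l=1,2$. Both $F$ and $\R_t$ are $O(\tau+|y|)$.

{\rm(2)} If $|y|\le\tau_t^{0.52}$, then $\R_t(y)\le O(\tau^{-1.04})$.

{\rm(3)} If $y\ge\tau_t^{0.46}$, then $\R_t(y)\ge-O(\tau^{-1.1})$ and
$$\R_t(y)+\tfrac12F'(t,y)^2\ge0.4\,G(t-1,y)/q_t-O(1/\tau).$$
\end{lemma}
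\noindent{\bf Proof of Lemma \ref{pot}.} The first three derivatives of $\log\Psi$ are bounded, and so are $s(\log\Psi)''$ and $s(\log\Psi)'''$. Also $G'=y/(qr)$, $G''=1/(qr^3)$ and $q\ge\tau$. These facts give (1). They also show that $\R_t(y)=\int_{t-1}^t\R^0(t',y)\,dt'+O(\ee^3)$, where
$$\R^0:=\dot F+\tfrac12F''-\tfrac12(F')^2-\frac3{2q}.$$
Let $s=\ee y$ and $\varsigma=1-s\Psi'(s)/\Psi(s)\ge0$. Differentiation gives
\begin{equation}\label{R0}
\R^0=-\Big[\Big(\frac1{qr}-\frac{\dot\ee}\ee\Big)\varsigma+\frac{\ee^2\Psi''(s)}{2\Psi(s)}\Big]
+q^{-0.88}\Big(1-\frac1r\Big)^2(0.44r+0.5)-\frac1q\Big(\frac32-\frac1r-\frac1{2r^3}\Big).
\end{equation}
The middle term is $\dot G-\frac12(G')^2$. The last parenthesis lies between $0$ and $\frac52(1-1/r)$.

In case (2), $r-1=O(q^{-0.08})$ and $\dot\ee/\ee\le0.44/q$. So the square bracket is nonnegative, and the middle term is $O(q^{-1.04})$.

In case (3), $s\ge\frac12\tau^{0.02}$ and the square bracket is $O(e^{-s})$. Minimizing a quadratic in $1-1/r$ shows that the other two terms add up to at least $-O(q^{-1.12})$. For the second inequality, use $F''\ge0$, the bound $\partial_t\log\psi=O(1/\tau)$ for $y\ge0$, and
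$$\dot G=q^{-0.88}(r-1)(0.44+0.56/r)\ge0.44\,G/q.\eqno\qed$$

\begin{lemma}\label{exc}
Let $(Y_t)_{0\le t\le n}$ be adapted to a filtration $(\F_t)$, with $|Y_0|\le C$ and increments $d_t=Y_t-Y_{t-1}=O(1)$. Put $u_t:=-F'(t,Y_{t-1})$. Suppose that $\E[d_t\mid\F_{t-1}]\ge u_t-O(\ee^2)$ always, and that
$$\E[d_t\mid\F_{t-1}]=u_t+O(\ee^2),\qquad\E[d_t^2\mid\F_{t-1}]=1+O(\ee)\qquad\text{on }\{Y_{t-1}\ge-\tau_t^{0.47}\}.$$
Then $\|Y_t^-\|_m\le C_m\tau_t^{0.45}$, $\|Y_t\|_m\le C_m\tau_t^{0.51}$, and
\begin{equation}\label{energy}
\sum_{t=1}^n\E u_t^2\le3\log n+C,\qquad\sum_{t=1}^n\tau_t^{-0.03}\,\E u_t^2\le C .
\end{equation}
\end{lemma}
\noindent{\bf Proof of Lemma \ref{exc}.} If $Y_{t-1}\le0$, then $u_t\ge\ee_t/2$. Lemma \ref{conf}, applied to $-Y_t$, gives the first bound.

If $Y_{t-1}\ge\tau_{t-1}^{0.51}$, then $u_t\le1/Y_{t-1}-0.9\tau^{0.51}/q$. By the formula for $\dot\tau/\tau$, the conditional drift of $Y_t-\tau_t^{0.51}$ is then at most $-0.39\tau^{-0.49}+O(\tau^{-0.51})$. Lemma \ref{conf} gives the second bound.

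Hence $-\tau_t^{0.47}\le Y_{t-1}\le\tau_t^{0.52}$ outside a negligible event. In this range, Taylor's formula gives
$$\E[F(t,Y_t)-F(t-1,Y_{t-1})\mid\F_{t-1}]=\frac3{2q_t}+\R_t(Y_{t-1})-\frac{u_t^2}2+O(\ee^3).$$
By Lemma \ref{pot} (1) and (2),
$$\tfrac12\E u_t^2\le\frac3{2q_t}+\E F(t-1,Y_{t-1})-\E F(t,Y_t)+C\tau_t^{-1.04}.$$
We have $0\le G\le y^2/2q$ and $|\log\psi|\le C\log\tau+\ee y^-+\log(1+y^+)$. Thus $\E|F(t,Y_t)|\le C\tau_t^{0.02}$. Summing the last display gives the first part of \eqref{energy}. Multiplying it by $\tau_t^{-0.03}$ and summing by parts gives the second. \qed
\medskip

Under (A2), the \emph{reference excursion} is defined by
\begin{equation}\label{ref}
Y_0=0,\qquad Y_t=Y_{t-1}-\xi(x_t)+u_t,\qquad u_t=-F'(t,Y_{t-1}).
\end{equation}
It is a function of the states alone, and Lemma \ref{exc} applies to it in their natural filtration.

\section{Proof of the lower bounds in Theorem \ref{main}}
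Fix optimal pure strategies. Let $\F_t=\sigma(x^t,j^t)$, so that $k_t$ is $\F_{t-1}$-measurable. Write $\E_t$ for $\E[\,\cdot\mid\F_{t-1}]$, and let $\Pi_t$ be the conditional law of $(x_t,j_t)$ given $\F_{t-1}$. Let $\Delta_t$ and $\beta_t$ be the values of $\Delta$ and $\beta$ at $(x_t,j_t,k_t)$. Define
$$\Gamma_t:=\log\frac{\Pi_t(x_t,j_t)}{W(x_t,j_t\mid k_t)},\qquad\kappa_t:=\E_t\Gamma_t\ge0,\qquad z_t:=\sum_{s\le t}(\Delta_s-\Gamma_s).$$
Then $z_t=-\log\P(j^t\mid x^t)\ge0$. Also $z_n=0$, because $j^n$ is a function of $x^n$. Consequently
\begin{equation}\label{loss}
L_n=\sum_t\E\Delta_t=\sum_t\E\kappa_t\ge0,\qquad \E z_t\le C\tau_t .
\end{equation}
The last bound holds because $z_0=z_n=0$ and the mean increments are bounded. This proves the lower bound in (1), and the one in (2) when $a=b$.

Assume (A2) from now on. On bounded subsets of $[0,\infty)$ we have $y\log^2y=O(y\log y-y+1)$. Applying this to $y=\Pi_t/W$ gives $\E_t\Gamma_t^2=O(\kappa_t)$. Also $\kappa_t=O(1)$ and $\|\Gamma_t\|_m\le C_m$.

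If $k_t\notin K_0$, then $\kappa_t$ is bounded below by a positive constant. Together with Pinsker's inequality, \eqref{ab} and \eqref{chi}, this gives
\begin{equation}\label{pins}
\E_t|\Gamma_t|+|\E_t\beta_t|+\big|\E_t[\beta_t^2/b^2-1-\chi(x_t)]\big|=O(\sqrt{\kappa_t}).
\end{equation}
Finally, every $\F_{t-1}$-measurable $\vartheta=O(\ee_t)$ satisfies
\begin{equation}\label{ent}
\E_t\big[\vartheta\beta_t/b-\tfrac12\vartheta^2(1+\chi(x_t))\big]\le\kappa_t+O(\ee^3).
\end{equation}
To see this, call the integrand $h$. Jensen's inequality gives $\E_th\le\kappa_t+\log\sum_{i,j}W(i,j\mid k_t)e^h$. The sum is $1+O(\ee^3)$ if $k_t\in K_0$, by \eqref{ab} and \eqref{chi}. Otherwise it is less than $1$.
\medskip

\noindent{\bf Proof of the lower bound in Theorem \ref{main} (2).} Let $\rho:=1-a/b>0$. Put
$$\nu:=\rho/100,\qquad\omega_t:=\tau_t^{-\nu}\le\tfrac12,\qquad\lambda_t:=1-\omega_t.$$
With $Y$ as in \eqref{ref}, define $Z_t:=(z_t+aY_t+f_t)/b$. The term $\alpha(x_t)$ cancels from its increments:
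$$Z_t-Z_{t-1}=(\beta_t+au_t+f_t-f_{t-1}-\Gamma_t)/b .$$

\emph{Step 1: one stage.} Write $\gamma=F'(t,Z_{t-1})$, $\gamma'=F''(t,Z_{t-1})$ and $\R=\R_t(Z_{t-1})$. We use Taylor's formula, \eqref{pins} and the bound $\ee^2\sqrt{\kappa_t}\le\ee\kappa_t+\ee^3$ to get
\begin{align*}
\E_tF(t,Z_t)-F(t-1,Z_{t-1})={}&\frac3{2q}+\R+\frac{\gamma^2}2+\frac\gamma b\big(\E_t\beta_t+au_t+f_t-f_{t-1}\big)\\
&+\frac{\gamma'}2\E_t\chi(x_t)+O(\ee\kappa_t+\ee^3).
\end{align*}
Apply \eqref{ent} with $\vartheta=-\rho(1-\omega/2)\gamma$ to the term $\gamma\E_t\beta_t/b$. For the other two terms in the parenthesis, use
$$\gamma u_t\ge-\tfrac12(\gamma^2+u_t^2),\qquad \gamma(f_t-f_{t-1})/b\ge-\tfrac18\rho\omega\gamma^2-O(\tau^{-1.03}).$$
Note that $\frac1{\rho(1-\omega/2)}+O(\ee)\le\frac1{\rho\lambda}$. We obtain
\begin{align}
\E_tF(t,Z_t)-F(t-1,Z_{t-1})\ge{}&\frac3{2q}-\frac{\kappa_t}{\rho\lambda}-\frac a{2b}u_t^2+\R+\frac{\rho\omega}8\gamma^2\nonumber\\
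&+\Upsilon_t\E_t\chi(x_t)-O(\tau^{-1.03}),\label{one}
\end{align}
where $\Upsilon_t:=\frac12\gamma'-\frac12\rho(1-\omega/2)\gamma^2$. By Lemma \ref{pot} (1), the sequence $\lambda_t\Upsilon_t$ satisfies the hypotheses of Lemma \ref{avg} with $d=2$.

\emph{Step 2: summation.} We multiply \eqref{one} by $\lambda_t$ and sum by parts. The terms still to be controlled are
$$X_t:=\lambda_t\big(\R+\tfrac18\rho\omega\gamma^2\big)+(\lambda_t-\lambda_{t-1})F(t-1,Z_{t-1}).$$
Since $z_t\ge0$, Lemma \ref{exc} shows that $\{Z_{t-1}<\tau_t^{0.46}\}$ is negligible. On this event $|Z_{t-1}|\le C(\tau+|Y_{t-1}|)$, so its contribution is negligible.

Outside this event, $0\le\log\psi\le\log(2Z_{t-1})$. We also have $\lambda_t-\lambda_{t-1}\ge-2\nu\omega/q$ and $|\lambda_t-\lambda_{t-1}|=O(\tau^{-1-\nu})$. Lemma \ref{pot} (3) now gives
$$X_t\ge(\lambda-5\nu\omega)\R+\big(\tfrac18\lambda\rho-\tfrac52\nu\big)\omega\gamma^2-O(\tau^{-1-\nu})\log(2Z_{t-1}).$$
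Both coefficients in parentheses are nonnegative, and $\R\ge-O(\tau^{-1.1})$. Moreover $\E\log(2+2|Z_{t-1}|)\le C\log\tau$, by \eqref{loss} and Jensen's inequality. Hence $\sum_t\E X_t\ge-C$.

Because $z_0=z_n=0$, the boundary terms $F(0,Z_0)$ and $\E F(n,Z_n)$ are bounded. Therefore, by \eqref{loss} and \eqref{energy},
$$\frac{L_n}\rho\ge\sum_t\frac{3\lambda_t}{2q_t}-\frac a{2b}\sum_t\E u_t^2-C\ge\frac32\Big(1-\frac ab\Big)\log n-C.$$
This is the required bound. \qed
\medskip

\noindent{\bf Proof of Theorem \ref{main} (3).} Put
$$\Theta_t:=\sum_{s\le t}\sqrt{\E\kappa_s},\qquad M_t:=\sum_{s\le t}(\beta_s-\E_s\beta_s),\qquad X_t:=M_t+\sum_{s\le t}\alpha(x_s).$$
By \eqref{pins}, $\E|z_t-X_t|\le C\Theta_t$. As $z_t\ge0$ and $\E X_t=0$, this gives $\E|X_t|\le C\Theta_t$. Since $\E\chi(x_s)=0$, \eqref{pins} also gives $\E M_t^2\le b^2t+C\Theta_t$.

Suppose that $t$ is large and $\Theta_t\le\sqrt t$. Then $\|X_t\|_2\ge\frac12(a-b)\sqrt t$, while $\|X_t\|_4\le C\sqrt t$. H\"older's inequality yields $\E|X_t|\ge c\sqrt t$. So in all cases $\Theta_t\ge c\sqrt t$ for $C\le t\le n$. By Hardy's inequality,
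$$L_n=\sum_t\E\kappa_t\ge\frac14\sum_{t\le n}(\Theta_t/t)^2\ge c\log n-C.\eqno\qed$$

\section{Proof of the upper bounds: the first step}
In this step we turn a backward Markov chain into a pair of strategies. We begin with a known rounding fact (compare \cite{DFKO}).

\begin{lemma}\label{round}
Let $p_1,p_2,\dots$ be probability vectors on a finite set. There is a random sequence of labels $\ell(1),\ell(2),\dots$ such that $\ell(s)$ has law $p_s$ and, for every $s$ and every label $o$,
$$\Big|\#\{s'\le s:\ell(s')=o\}-\sum_{s'\le s}p_{s'}(o)\Big|<1 .$$
\end{lemma}
\noindent{\bf Proof of Lemma \ref{round}.} Fix $N$. Let each $s\le N$ send flow $p_s(o)$ to a node $(s,o)$, and let $(s,o)$ pass all its flow to $(s+1,o)$. Join the last nodes to a common sink. By the integrality of flow polytopes, this flow is a convex combination of integer flows in which the value on each arc is rounded up or down. This gives the first $N$ labels. Take a subsequential weak limit as $N\to\infty$. \qed
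\medskip

A \emph{rule} consists of functions $\zeta_t(z;j,k)$, which may depend on $x^t$, and $\eta_t(z;k)$, which may depend on $x^{t-1}$. Here $z\ge0$, $j\in J$ and $k\in K_0$. We require that both functions are $O(\ee_t)$, that both are Lipschitz in $z$ with constant $O(\ee_t^2)$, and that
$$\sum_{j,k}Q(j,k\mid x_t)\zeta_t(z;j,k)=0,\qquad\sum_k\pi(k)\eta_t(z;k)=0 .$$

\begin{lemma}\label{code}
For each rule there are random variables $z_t\ge0$, $j_t$ and $k_t$, where $z_n\le C$ is constant, with the following properties. Let $\G_t$ be generated by $x^n$ and $(j_s,k_s,z_{s-1})_{s>t}$.

{\rm(1)} Given $\G_t$, the law of $(j_t,k_t,z_{t-1})$ is determined by $x_t,z_t,\zeta_t,\eta_t$. The law of $(j_t,k_t)$ is $Q(j,k\mid x_t)\big(1+\zeta_t(z_t;j,k)+O(\ee^2)\big)$.

{\rm(2)} We have $z_t-z_{t-1}=\Delta(x_t,j_t,k_t)-\Gamma_t-e_t+O(\tau^{-2})$, where
$$\Gamma_t:=\log\frac{1+\zeta_t(z_t;j_t,k_t)}{1+\eta_t(z_{t-1};k_t)},\qquad0\le e_t=O\big(\min(1,\tau^2e^{-z_t})\big).$$

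{\rm(3)} If $\|z_t\|_m\le C_m\tau_t^{0.51}$ and $(e_t)$ is negligible, then $L_n\le\sum_t\E\Gamma_t+C$.
\end{lemma}
\noindent{\bf Proof of Lemma \ref{code}.} For each $t$ and $x^t$, use Lemma \ref{round} to label the positive integers by pairs $\mathsf P_t(s)\in J\times K_0$. Choose the probability vectors so that their partial sums are
$$s\,Q(j,k\mid x_t)\big(1+\zeta_t(\log s;j,k)\big).$$
By the Lipschitz condition, the $s$-th vector is $Q(j,k\mid x_t)(1+\zeta_t(\log s;j,k)+O(\ee^2))$, so it is indeed a probability vector. Similarly, for each $t$ and $x^{t-1}$, choose labels $\mathsf K_t(s)\in K_0$ with partial sums $s\,\pi(k)(1+\eta_t(\log s;k))$.

We fix one law in Lemma \ref{round} for each sequence of vectors. All the labellings are independent of each other and of $x^n$, and both players know them.

Put $\bar s_t=\lceil\tau_t^2\rceil$ and $s_n=\bar s_n+1$. Given $s_t>\bar s_t$, the forecaster proceeds as follows.
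\begin{itemize}
\item She sets $(j_t,k_t)=\mathsf P_t(s_t)$, and finds the rank $l$ of $s_t$ among the integers with this label.
\item She finds the $l$-th integer $s'$ with $\mathsf K_t(s')=k_t$, and sets $s_{t-1}=s'+\bar s_{t-1}$.
\end{itemize}
Let $z_t=\log s_t$. Property (1) follows from the independence of the labellings.

By Lemma \ref{round}, $l$ is within $1$ of both
$$s_tQ(j_t,k_t\mid x_t)\big(1+\zeta_t(z_t;j_t,k_t)\big)\quad\text{and}\quad s'\pi(k_t)\big(1+\eta_t(\log s';k_t)\big).$$
Recall that $Q(j,k\mid i)/\pi(k)=e^{-\Delta}$ and $s_t>\tau_t^2$. Taking logarithms gives (2), with $e_t=(1+O(\ee^2))\log(1+\bar s_{t-1}/s')$. The factor $1+O(\ee^2)$ accounts for replacing $\log s'$ by $z_{t-1}$ in $\eta_t$.

The agent can reverse these operations online. If he knows $s_{t-1}$ and $x^{t-1}$, he finds $s'$, $k_t$ and $l$, and he plays $k_t$. After observing $x_t$ and $j_t$, he recovers $s_t$ as the $l$-th integer with label $(j_t,k_t)$.

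It remains to start him off. Let $t_*$ be the first $t\ge1$ such that $2\log_2(ts_t)+2\le t$, and let $t_*=n$ if there is none. Positive integers $s$ have a binary prefix code of length at most $2\log_2s+1$. So, if $t_*<n$, the forecaster can use her first $t_*$ actions to transmit $t_*$ and $s_{t_*}$. After that stage the team plays $(j_t,k_t)$.

This opening costs at most $C\,\E t_*$. Under the hypothesis of (3),
$$\E t_*\le C+\sum_t\P(z_t>t/4)\le C.$$
Hence $L_n\le\sum_t\E\Delta(x_t,j_t,k_t)+C$. Summing (2), and using $z_0\ge0$, proves (3). \qed

\section{Proof of the upper bounds: the second step}
We now choose the rule. In this section $z_t,\Gamma_t,e_t$ are those of Lemma \ref{code}.
\medskip

\noindent{\bf Proof of the upper bound in Theorem \ref{main} (1).} Let $\sigma^2=\la\Delta^2\ra$ and $\tilde u_t(z):=-F'(n-t+1,(z-f_t)/\sigma)$. Take
$$\eta_t=0,\qquad\zeta_t(z;j,k)=-\big(\sigma\tilde u_t(z)+f_{t-1}-f_t\big)\frac{\Delta^\circ(x_t,j,k)}{\la(\Delta^\circ)^2\ra}.$$
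This rule depends on the states only through $x_t$. By Lemma \ref{code} (1), $x_t$ is therefore independent of $(z_s)_{s\ge t}$.

Consider $\tilde Y_{n-t}:=(z_t-f_t)/\sigma$ in its natural filtration. By Lemma \ref{code} and $\la\Delta\ra=0$, the conditional mean of its next increment is $\tilde u_t(z_t)+O(\ee^2)$ plus that of $e_t/\sigma\ge0$. If $\tilde Y_{n-t}\ge-\tau_{t-1}^{0.47}$, then $z_t\ge f_t/2$. In that case $e_t=O(\ee^2)$, and the conditional second moment of the increment is $1+O(\ee)$.

Thus Lemma \ref{exc} applies to $\tilde Y$, and its moment bounds verify the hypotheses of Lemma \ref{code} (3). Finally,
$$\E\Gamma_t\le\E\zeta_t(z_t;j_t,k_t)\le C\,\E\tilde u_t(z_t)^2+C\tau_t^{-1.04},$$
and the result follows from \eqref{energy}. \qed
\medskip

\noindent{\bf Proof of the upper bound in Theorem \ref{main} (2).}

\emph{Step 1: the corridor and the rule.} With $Y$ as in \eqref{ref}, define
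$$P_t:=\tau_t^{0.9},\qquad b_t:=(b^2-\dot P_t)^{1/2},\qquad R_t:=(b_t-a)Y_t+f_t,\qquad\delta_t:=z_t-R_t .$$
The curve $R$ is the centre of the corridor. We have $b_t=b+O(\tau^{-0.1})$, $\dot b_t=O(\tau^{-1.1})$ and $\ddot b_t=O(\tau^{-2.1})$. Since $a\le b$, Lemma \ref{exc} shows that $\{R_t<f_t/2\}$ is negligible.

Let $\hat Y_t$ be $Y_t$ truncated at $\pm\tau_t^{0.55}$, and put
$$w_t:=(b_t-a)u_t+f_t-f_{t-1}+(b_t-b_{t-1})\hat Y_{t-1},\qquad D_t:=\beta+b_t\xi .$$
Then $w_t$ is a function of $x^{t-1}$, and
\begin{equation}\label{w}
w_t=(b_t-a)u_t+O(\tau^{-0.52})=O(\ee),\qquad w_t-w_{t-1}=O(\ee^2).
\end{equation}
Moreover $R_t-R_{t-1}=(a-b_t)\xi(x_t)+w_t$ up to a negligible term.

Let $\Lambda$ be a constant, chosen in Step 2 independently of $T$. Let $h_t(\delta)$ be $\delta/P_t$ truncated at $\pm3\Lambda\ee_t$. Put $\varphi_t[h]:=hD_t-(w_t/b_t)\xi$, and take the rule
$$\zeta_t(z)=(\mathrm{Id}+\M)\,\varphi_t[h_t(z-R_t)],\qquad\eta_t(z)=\M\,\varphi_t[h_t(z-R_{t-1})].$$
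The centring conditions follow from the definition of $\M$. The Lipschitz condition holds because $1/P_t\le\ee_t^2$.

Abbreviate $h=h_t(\delta_t)$, $\varphi=\varphi_t[h]$, $D=D_t$, $w=w_t$ and $P=P_t$. Outside the brackets $\la\cdot\ra$, functions are evaluated at $(x_t,j_t,k_t)$. Inside them, $h$ and $w$ are held fixed.

By Lemma \ref{code} (2), $\delta_t-\delta_{t-1}$ is $O(1)$ up to a negligible term. Hence $h_t(\delta_{t-1})$ and $h_{t-1}(\delta_{t-1})$ both equal $h+O(\ee^2)$ up to a negligible term. It follows that $\Gamma_t=\varphi+O(\ee^2)$ and
\begin{equation}\label{delta}
\delta_t-\delta_{t-1}=D-w-\varphi-e_t+O(\ee^2),
\end{equation}
again up to negligible terms.

\emph{Step 2: the chain stays in the corridor.} Given $\G_t$, the mean of $-D+w+\varphi$ is
$$-\la D\ra_{x_t}+\la w+\varphi-D(\varphi+\M\varphi)\ra_{x_t}+O(\ee^2).$$
The difference between the variable and this mean is a bounded backward martingale difference. The variables $\la D_t\ra_{x_t}$ are bounded, independent and centred. So both sequences are noises.

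To the second bracket apply Lemma \ref{avg} with $d=1$, once for each function $\mathbf 1_{\{x_t=i\}}-\mu(i)$. This replaces $\la\cdot\ra_{x_t}$ by $\la\cdot\ra$, at the price of a noise and an error of size at most $\ee^{1.4}$. By \eqref{id},
$$\la D(D+\M D)\ra=\tfrac12\big(\la D^2\ra+\dot P\big)\ge c_0:=\tfrac14\la(\beta+b\xi)^2\ra>0 .$$
We conclude that, for some noise $(N_t)$,
$$\Big|\delta_{t-1}-\delta_t-N_t-e_t+h\,\la D(D+\M D)\ra\Big|\le c_1\ee+O(\ee^{1.4}).$$
Here $c_1\ee$ bounds the terms proportional to $w$, so $c_1$ depends on neither $\Lambda$ nor $T$. Choose $\Lambda=(c_1+2)/c_0$.

If $\pm\delta_t\ge\Lambda\tau_t^{0.46}$, then $\pm h\ge\Lambda\ee_t$. The term $e_t$ is nonnegative, and $e_t\mathbf 1_{\{\delta_t\ge0\}}=O(\min(1,\tau^2e^{-R_t}))$ is negligible. Also $\|\delta_n\|_m\le C_m$. Thus Lemma \ref{conf} applies, in reversed time, to both sequences $\pm\delta_t-\Lambda\tau_t^{0.46}$. It gives
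$$\big\|(|\delta_t|-\Lambda\tau_t^{0.46})^+\big\|_m\le C_m\tau_t^{0.45}.$$
So $|\delta_t|\le2\Lambda\tau_t^{0.46}$ and $z_t\ge f_t/3$ outside a negligible event. In particular the hypotheses of Lemma \ref{code} (3) hold.

\emph{Step 3: the cost telescopes.} Let $\Phi_t(\delta):=\delta^2/(2P_t)+\frac12\log P_t$. Outside a negligible event, the truncation in $h_t$ is inactive at both $\delta_t$ and $\delta_{t-1}$, and \eqref{delta} reads $\delta_t-\delta_{t-1}=D-w-\varphi+O(\ee^2)$. Then $h_t(\delta_{t-1})=h-D/P+O(\ee^3)$. Taylor's formula gives
\begin{align*}
\Gamma_t&=\varphi-\tfrac12(\varphi^2+2\varphi\M\varphi)+\frac{D\M D}P+O(\ee^3),\\
\Phi_t(\delta_t)-\Phi_{t-1}(\delta_{t-1})&=h(D-w-\varphi)-\frac{D^2}{2P}+\frac{\dot P}2\Big(\frac1P-h^2\Big)+O(\ee^3).
\end{align*}
Subtracting, we obtain, up to a negligible term,
\begin{equation}\label{tel}
\Gamma_t=\Phi_t(\delta_t)-\Phi_{t-1}(\delta_{t-1})-\frac{w_t}{b_t}\xi(x_t)+\Xi_t+O(\ee^3),
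\end{equation}
where
$$\Xi_t:=h(w+\varphi)-\tfrac12(\varphi^2+2\varphi\M\varphi)+\frac{D^2+2D\M D}{2P}-\frac{\dot P}2\Big(\frac1P-h^2\Big)=O(\ee^2).$$
Apply \eqref{id} to $D$ and to $\varphi=h\beta+(hb_t-w/b_t)\xi$. Since $b^2-b_t^2=\dot P$ and $\la\varphi\ra=0$,
$$\la\Xi_t\ra=hw-\frac12\Big(h^2b^2-\Big(hb_t-\frac w{b_t}\Big)^2\Big)+\frac{\dot P}{2P}-\frac{\dot P}2\Big(\frac1P-h^2\Big)=\frac{w^2}{2b_t^2}.$$
This identity holds for every value of $h$.

We now take expectations in \eqref{tel}. The term $w_t\xi(x_t)$ has mean zero, because $w_t$ depends only on $x^{t-1}$. By Lemma \ref{code} (1), $\E\Xi_t=\E\la\Xi_t\ra_{x_t}+O(\ee^3)$.

For each $i$, the increments of $\la\Xi_t\ra_i$ are $O(\ee^3)$ up to a negligible term, by \eqref{w} and Step 1. So Lemma \ref{avg} with $d=2$ replaces $\la\Xi_t\ra_{x_t}$ by $\la\Xi_t\ra$, with a bounded total error. Finally $\E\Phi_n(\delta_n)\le C$ and $\Phi_0\ge0$. Lemma \ref{code} (3) therefore gives
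$$L_n\le\sum_t\frac{\E w_t^2}{2b_t^2}+C .$$
By \eqref{w}, $w_t^2/b_t^2=(1-a/b)^2u_t^2+O(\tau^{-0.03}u_t^2+\tau^{-1.01})$. The two bounds in \eqref{energy} complete the proof. \qed

\section{Proof of Theorem \ref{mp}}
\noindent{\bf Proof of Theorem \ref{mp} (1).} Let $W(k,k\mid k)=v$, and give each of the other three pairs mass $(1-v)/3$. Then $W=\mu(i)e^{\theta g-\phi(i)}$ with $\phi(i)=\log\mu(i)+\log(e^\theta+3)$.

The matrix $W(i\mid k)$ is a binary symmetric channel with error probability $\frac23(1-v)$. The equation for $v$ implies $1-v<p$. Hence the matrix is invertible, and some $\pi$ with full support makes the $I$-marginal of $Q=\pi W$ equal to $\mu$. The same equation gives $H_Q(i,j\mid k)=H(\mu)$, that is, $\la\Delta\ra=0$.

Every feasible $Q'$ satisfies $\E_{Q'}\Delta\ge H_{Q'}(i,j\mid k)-H(\mu)\ge0$. So $Q$ is a maximizer in \eqref{v}, and (A1) and (A2) hold. The decomposition \eqref{ab} is
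$$\alpha=\log\mu(i)+H(p),\qquad\beta=\theta(v-g),$$
which gives the stated $a$ and $b$.

It remains to check that $a<b$. If $p=\frac12$, then $a=0$. Otherwise, for $0\le s\le\log3$, let $y(s)\in(0,p]$ solve $H(y)+sy=H(p)$. Put $\vartheta(s)=s+\log\frac{1-y}y>0$. Then $y'=-y/\vartheta$, and
$$\frac d{ds}\log\big(y(1-y)\vartheta^2\big)=\frac{1+2/\vartheta}{\vartheta(1-y)}>0 .$$
The function $y(1-y)\vartheta^2$ equals $a^2$ at $s=0$ and $b^2$ at $s=\log3$. Theorem \ref{main} (2) now applies. \qed
\medskip

\noindent{\bf Proof of Theorem \ref{mp} (2).} Take $p=\frac12$. Since $V_n^*\le V_n$, only a lower bound on $V_n^*$ is needed. By monotonicity we may assume that $n$ is large and even.

Here $\Delta=\theta(v-g)$. Let $(S_t)$ be the centred random walk whose steps have the law of $\Delta$ under $Q$. For both values of $i$ and every function $h$, we have the many-to-one identity
\begin{equation}\label{mto}
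\frac12\sum_{j,k}e^{-\Delta(i,j,k)}h(\Delta(i,j,k))=\E h(S_1).
\end{equation}

\emph{Step 1: random walk estimates.} Put $\ell(t)=\frac32\log(1+t)$. We use three facts from the Appendix of \cite{AS}, valid for centred walks with finite positive variance. First, $\sup_y\P(y\le S_t\le y+1)\le Ct^{-1/2}$. Second, $\P(\min_{s\le t}S_s\ge-y)\le C(1+y)t^{-1/2}$ for $y\ge0$. Third, there is $C_1$ such that, for large even $n$,
\begin{equation}\label{low}
\P\Big(\min_{s\le n}S_s\ge0,\ \min_{n/2<s\le n}S_s\ge\ell(n),\ S_n\le\ell(n)+C_1\Big)\ge cn^{-3/2}.
\end{equation}
Split $[0,t]$ into thirds. Apply the second fact to the first third and to the reversed last third, and the first fact to the middle third. For $y,y_1\ge0$ and any real $y_2$, this gives
\begin{equation}\label{up}
\P\Big(\min_{s\le t}S_s\ge-y,\ \min_{2t/3\le s\le t}S_s\ge y_2,\ S_t\le y_2+y_1\Big)\le C\frac{(1+y)(1+y_1)^2}{(1+t)^{3/2}}.
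\end{equation}

For a constant $C_2$, define
$$h_t(y):=\P\big(S_s\ge\ell(s)-C_2\text{ for }t\le s\le n,\ S_n\le\ell(n)+C_1\ \big|\ S_t=y\big).$$
Let $1\le t\le n/2$. Applying \eqref{up} before and after time $t$, the paths in \eqref{low} with $S_t<\ell(t)$ have probability at most $C\ell(t)^3t^{-3/2}n^{-3/2}$. For a large constant $t_0$, the sum of these bounds over $t\ge t_0$ is less than half of the right side of \eqref{low}. So, with $C_2=\ell(t_0)$,
$$h_0(0)\ge cn^{-3/2}.$$
On $[n/2,n]$ we have $\ell(s)\ge\ell(n)-2$. Hence \eqref{up} gives $h_t(y)\le C(1+y-\ell(t)+C_2)(1+n-t)^{-3/2}$ whenever $h_t(y)>0$. Consequently
$$\sup_ye^{-y}h_t(y)\le m_t:=C(1+t)^{-3/2}(1+n-t)^{-3/2},\qquad\sum_{t=1}^nm_t\le Cn^{-3/2}.$$
Fix $l$, independent of $n$, such that $2^lh_0(0)>\sum_tm_t$.

\emph{Step 2: the strategy.} Start with $2^l$ particles at $0$. At stage $t$ each particle is assigned an action $k$, depending only on the particle and on $x^{t-1}$. A particle at $y$ then has two children, indexed by $j\in\{0,1\}$, at $y+\Delta(x_t,j,k)$. A particle of generation $t$ at $y$ has weight $e^{-y}h_t(y)$. Let $\Sigma_t$ be the total weight of generation $t$.

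For a particle of generation $t-1$, let $\varpi^+$ be the total weight of its children if $k=x_t$, and $\varpi^-$ the total weight if $k\ne x_t$. These two numbers do not depend on $x_t$, and both lie in $[0,2m_t]$. By \eqref{mto} and the Markov property, their average is at least the weight of the particle.

Assign the actions $0$ and $1$ greedily, so that the sums of $\varpi^+-\varpi^-$ over the two classes differ by at most $2m_t$. Then $\Sigma_t\ge\Sigma_{t-1}-m_t$ for both values of $x_t$. Hence $\Sigma_n>0$ for every $x^n$, and some particle of generation $n$ lies at or below $\ell(n)+C_1$.

In the game with $l+n$ stages, apply this construction to the last $n$ states. The forecaster uses her first $l$ actions to name the initial ancestor of such a particle. She then plays the indices $j$ along its line of descent. The agent always knows the current ancestor, and he plays the action assigned to it. The final position equals $\theta$ times the difference between $nv$ and the number of wins in the last $n$ stages. Therefore
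$$V_{l+n}^*\ge nv-\frac{\ell(n)+C_1}\theta,$$
which completes the proof. \qed

\end{document}
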